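\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}

\title[Selection of Potentials]{Entropic Optimal Transport:\\ Selection of Potentials in Monge's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of Schr\"odinger potentials under vanishing regularization when the Kantorovich potentials are not unique. For Monge's distance cost on $\R^d$, we prove convergence to the analytic center of the set of Kantorovich potentials. This potential minimizes $-\int\log(1-|\nabla u|^2)\,d\mu$, integrated over the region where the Lipschitz constraint is not forced to bind. For a general norm, the integrand is the universal barrier of the dual unit ball. The result holds under a Sard-type condition. In the Euclidean case, it suffices that the densities are continuous and that the set where the first exceeds the second has finitely many components. The condition cannot be dropped: in every dimension $d\ge2$, we construct smooth positive densities on the cube for which the Schr\"odinger potentials have no limit and the entropic couplings obey no large deviations principle. On the line, the potentials converge for all marginals with a finite first moment.
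\end{abstract}

\keywords{Optimal transport; entropic regularization; Schr\"odinger potentials; selection principle; analytic center}
\subjclass[2020]{49Q22; 90C25; 60F10}

\maketitle

\section{Introduction and Main Results}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments and let $\Pi(\mu,\nu)$ be the set of their couplings. Fix a norm $\|\cdot\|$ with dual norm $\|\cdot\|_*$; the main example is the Euclidean norm $|\cdot|$. For $\eps>0$, the entropic regularization of Monge's problem is
\begin{equation}\label{eq:EOT}
 I_\eps:=\inf_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|\,\pi(dx,dy)+\eps H(\pi|\mu\otimes\nu),
\end{equation}
where $H$ is the relative entropy. Its unique solution has the form
\[
 \pi_\eps(dx,dy)=e^{(f_\eps(x)+g_\eps(y)-\|x-y\|)/\eps}\,\mu(dx)\nu(dy);
\]
see, e.g., \cite{Nutz}. The \emph{Schr\"odinger potentials} $f_\eps,g_\eps$ solve
\begin{equation}\label{eq:SE}
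 e^{-f_\eps(x)/\eps}=\int e^{(g_\eps(y)-\|x-y\|)/\eps}\,\nu(dy),\quad
 e^{-g_\eps(y)/\eps}=\int e^{(f_\eps(x)-\|x-y\|)/\eps}\,\mu(dx).
\end{equation}
These equations define them as $1$-Lipschitz functions on all of $\R^d$. The solution is unique once we impose $\int f_\eps\,d\mu=\int g_\eps\,d\nu$, and both integrals then equal $I_\eps/2$. For $\eps=0$, the value $I_0$ is the $1$-Wasserstein distance and the dual optimizers are the pairs $(u,-u)$, where $u$ belongs to the convex set of \emph{Kantorovich potentials}
\[
 \K:=\Big\{u:\R^d\to\R\ :\ u\text{ is $1$-Lipschitz and }\int u\,d(\mu-\nu)=I_0\Big\}.
\]

Nutz and Wiesel \cite{NW} showed, for general continuous costs, that the Schr\"odinger potentials are relatively compact as $\eps\to0$ and that their cluster points are dual optimizers. This gives convergence when the dual optimizer is unique up to a constant. It leaves open whether the limit exists otherwise, and which optimizer it would be.

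For differentiable costs, a connected marginal support typically ensures uniqueness \cite{BGN,Ford,SHM}. The distance cost is the basic example where this fails. If $\mu$ and $\nu$ agree in a region through which no mass is moved, then $\K$ is typically infinite-dimensional, however regular the marginals are. Our aim is to answer both questions for this cost.

Let $\mu$ be absolutely continuous. The \emph{free set} $F$ is the $\mu$-essential union of the sets $\{\|\nabla u\|_*<1\}$ over $u\in\K$. Its complement $R$ is the \emph{rigid set}; there, every Kantorovich potential saturates the Lipschitz constraint. Define
\[
 \Phi(p):=\log\int_{\R^d}e^{p\cdot z-\|z\|}\,dz=\log\Big(d!\,\Leb^d\{z:\|z\|-p\cdot z\le1\}\Big),
\]
where $\Leb^d$ is Lebesgue measure. This function is finite and strictly convex on $\{\|p\|_*<1\}$ and infinite elsewhere. Up to constants, it is the universal barrier of Nesterov and Nemirovskii for the dual unit ball \cite{Guler,NN}. For the Euclidean norm,
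\begin{equation}\label{eq:PhiEuclid}
 \Phi(p)=\Phi(0)-\frac{d+1}{2}\log(1-|p|^2).
\end{equation}

\begin{definition}
A potential $u_*\in\K$ is an \emph{analytic center} of $\K$ if $\Phi(\nabla u_*)<\infty$ $\mu$-a.e.\ on $F$ and
\begin{equation}\label{eq:center}
 \int_F\big[\Phi(\nabla v)-\Phi(\nabla u_*)\big]\,d\mu\ge0\quad\text{for all }v\in\K,
\end{equation}
where the negative part of the integrand is required to be integrable.
\end{definition}

If $\int_F\Phi(\nabla u)\,d\mu$ is finite for some $u\in\K$, this just means that $u_*$ minimizes that integral over $\K$. The formulation \eqref{eq:center} remains meaningful when the integral is infinite for all $u$. Our first main result is the following selection principle.

\begin{theorem}\label{thm:selection}
Let $\mu$ be equivalent to Lebesgue measure on a bounded, connected open set $\Omega\subset\R^d$ and let $\nu$ have compact support. Suppose that one of the following holds.
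\begin{itemize}
\item[(S)] For all $u,v\in\K$, the image of $\spt(\mu-\nu)$ under $v-u$ is a Lebesgue nullset.
\item[(W)] The set $\Omega$ is convex, and $\mu,\nu$ are concentrated on $\Omega$ with densities bounded away from $0$ and $\infty$. For all $u,v\in\K$, the image of $\mu|_R$ under $v-u$ is singular with respect to Lebesgue measure.
\end{itemize}
Then $\K$ has an analytic center $u_*$. Normalized by $\int u_*\,d(\mu+\nu)=0$, it is unique on $\spt\mu\cup\spt\nu$, and
\[
 \lim_{\eps\to0}f_\eps=u_*,\qquad\lim_{\eps\to0}g_\eps=-u_*\qquad\text{uniformly on }\spt\mu\cup\spt\nu.
\]
\end{theorem}

Conditions (S) and (W) are a Sard property and a weak Sard property. They follow from simple conditions on the marginals.

\begin{corollary}\label{co:explicit}
Let $\mu,\nu,\Omega$ be as in the first sentence of Theorem~\ref{thm:selection}. The conclusion of the theorem holds in each of the following cases.
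\begin{itemize}
\item[(a)] The norm is differentiable away from $0$, and $(\mu-\nu)^+$ is equivalent to Lebesgue measure on an open set with finitely many components.
\item[(b)] The norm is Euclidean, $d\le3$, the marginals are as in the first sentence of \textup{(W)}, and the set where their densities coincide is open up to a nullset.
\end{itemize}
\end{corollary}

As an illustration in the Euclidean case, let $\mu$ have a continuous positive density $\rho$ and let $\nu$ have density $\rho+\partial_1\sigma$, where $\sigma\geq0$ is small, smooth, and positive exactly on a ball $B\Subset\Omega$. Then $\K$ consists of all $1$-Lipschitz functions equal to $x_1+\mathrm{const}$ on $B$, so that (S) holds, and $F=\Omega\setminus B$. The selected extension solves a variational problem with the formal Euler--Lagrange equation
\[
 \dive\Big(\frac{\rho\,\nabla u}{1-|\nabla u|^2}\Big)=0\quad\text{in }\Omega\setminus\overline B.
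\]
The selection thus involves the common mass $\rho$, which plays no role in the unregularized dual problem.

One might expect the Sard conditions to be technical, and unnecessary for smooth data. Our second main result shows that they cannot be omitted. We write $e_1$ for the first unit vector.

\begin{theorem}\label{thm:divergence}
Let $d\ge2$, let the norm be Euclidean and let $\mu$ be uniform on $(0,1)^d$. There is a probability measure $\nu$ on $[0,1]^d$ with a positive $C^\infty$ density such that $f_\eps(e_1)-f_\eps(0)$ has no limit as $\eps\to0$. For any $k$, the density can be chosen arbitrarily close to $1$ in $C^k$.
\end{theorem}

As the potentials are equi-Lipschitz, they then fail to converge in $\mu$-probability under any normalization. The restriction $d\ge2$ is sharp.

\begin{theorem}\label{thm:line}
Let $d=1$, $\|\cdot\|=|\cdot|$, and let $\mu,\nu$ be arbitrary with finite first moments. Set $M(t)=(\mu-\nu)((-\infty,t])$ and define $u_*$ by
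\[
 u_*'=\1_{\{M<0\}}-\1_{\{M>0\}},\qquad\int u_*\,d(\mu+\nu)=0.
\]
Then $f_\eps\to u_*$ and $g_\eps\to-u_*$, locally uniformly on $\spt\mu\cup\spt\nu$ and in $L^1(\mu+\nu)$.
\end{theorem}

The closest precedent for Theorem~\ref{thm:selection} concerns finite spaces, where Cominetti and San Mart\'in \cite{CSM} proved convergence to the centroid of the dual optimal face; see also \cite{AN}. The centroid maximizes the slacks of the constraints lexicographically. In our setting the decisive constraints link points at distance of order $\eps$, and their joint effect is a logarithmic barrier. For continuous marginals, the refinements of \cite{NW} that we know of concern problems with a unique potential. They include convergence of gradients \cite{CCGT} and rates \cite{LR,MP} for the quadratic cost.

For the distance cost, attention has focused on the primal problem of identifying $\lim_\eps\pi_\eps$. It is treated in \cite{DML,Ley} for $d=1$. For $d\ge2$ it is studied in \cite{AG}, and solved by Nutz and Zhong \cite{NZ} for Lipschitz densities with disjoint supports. Those works describe the limit along the transport rays, whereas the potential is selected in the region without rays. Gw\'o\'zd\'z \cite{Gwozdz} showed that $\pi_\eps$ can diverge for a specially designed Lipschitz cost on a Cantor group, in analogy with the zero-temperature behavior of Gibbs states \cite{CH}. In Theorem~\ref{thm:divergence} the space and cost are the classical ones and the marginals are smooth. We are not aware of an earlier dual selection principle, or of an example of divergent potentials, for Monge's problem with continuous marginals.

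The proof of Theorem~\ref{thm:selection} avoids any expansion of $I_\eps$. We test the marginal constraints with monotone functions of $v-f_\eps$, where $v\in\K$. This yields an inequality that can be localized to level sets, and the Sard conditions allow us to discard the levels carrying the rigid set.

Several ingredients come from other areas. Strict potentials and condition (S) have counterparts in weak KAM theory \cite{FFR,FS}. The passage from difference quotients to gradients is in the spirit of \cite{BBM}. The weak Sard property was introduced by Alberti, Bianchini and Crippa \cite{ABC}, and the examples in \cite{ABC,Whitney} suggested the mechanism behind Theorem~\ref{thm:divergence}. We realize that mechanism by laminations, as used in convex integration \cite{MS}.

Section~\ref{se:aux} contains the estimates needed for Theorem~\ref{thm:selection}, which is proved in Section~\ref{se:proof} along with Corollary~\ref{co:explicit}. The counterexample is constructed in Section~\ref{se:divergence}. Section~\ref{se:LDP} records the consequences for large deviations, and Section~\ref{se:line} treats the real line.

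\section{Auxiliary Results}\label{se:aux}

We write $B_r(y)$ for the closed $\|\cdot\|$-ball, $B_r:=B_r(0)$, and $C$ for constants that do not depend on $\eps$. For a $1$-Lipschitz function $v$, set
\[
 \gamma_v(x,y):=\|x-y\|-v(x)+v(y),\qquad Z_v(y):=\int e^{-\gamma_v(x,y)/\eps}\,\mu(dx).
\]
Then $0\le\gamma_v(x,y)\le2\|x-y\|$ and $Z_v\le1$. Abbreviating $f=f_\eps$ and $g=g_\eps$, we have by \eqref{eq:SE} that
\begin{equation}\label{eq:disint}
 Z_f=e^{-(f+g)/\eps},\qquad\pi_\eps(dx,dy)=\frac{e^{-\gamma_f(x,y)/\eps}}{Z_f(y)}\,\mu(dx)\nu(dy).
\end{equation}
Restricting to a ball the integral defining $Z_v$, or the first integral in \eqref{eq:SE}, gives
\begin{equation}\label{eq:Zlower}
 Z_v(y)\ge e^{-2r/\eps}\mu(B_r(y)),\qquad Z_f(y)\ge e^{-2r/\eps}\nu(B_r(y)),\qquad r>0.
\end{equation}
The first lemma is a version of \cite[Proposition~3.2]{NW}.

\begin{lemma}\label{le:compact}
Any sequence $\eps_n\to0$ has a subsequence along which $(f_{\eps_n},g_{\eps_n})$ converges locally uniformly on $\R^d$ and in $L^1(\mu+\nu)$. The limit $(f_0,g_0)$ satisfies $f_0\in\K$, $\int f_0\,d(\mu+\nu)=0$, and $g_0=-f_0$ on $\spt\mu\cup\spt\nu$.
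\end{lemma}

\begin{proof}
The potentials are $1$-Lipschitz with bounded means $I_\eps/2$, so the Arzel\`a--Ascoli and dominated convergence theorems apply. By \eqref{eq:disint} and \eqref{eq:Zlower}, we have $0\le f_0+g_0\le2r$ on $\spt\mu\cup\spt\nu$ for all $r>0$. The other claims follow by passing to the limit in $\int f_\eps\,d\mu=\int g_\eps\,d\nu\ge I_0/2$.
\end{proof}

Until the end of Section~\ref{se:proof}, the marginals are as in the first sentence of Theorem~\ref{thm:selection}, and $X$ is a closed ball containing both supports in its interior. For $v\in\K$ and $s\in(0,1)$, define
\begin{align*}
 T(v)&:=\{y\in X:\ |v(x)-v(y)|=\|x-y\|\text{ for some }x\in X\setminus\{y\}\},\\
 G_s(v)&:=\{y\in X:\ |v(x)-v(y)|\le(1-s)\|x-y\|\text{ for all }x\in X\}.
\end{align*}
The first set is $\sigma$-compact and the second is compact. Let $D:=\spt(\mu-\nu)$, and let $A$ be the closed set of all $y\in\R^d$ such that no element of $\K$ is constant in a neighborhood of $y$.

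\begin{lemma}\label{le:structure}
\begin{itemize}
\item[(a)] For $v\in\K$, the measures $\mu$ and $\nu$ agree on $X\setminus T(v)$, hence on $G_s(v)$. As $s\downarrow0$, the sets $G_s(v)$ increase to $\{\|\nabla v\|_*<1\}$ up to a $\mu$-nullset.
\item[(b)] There is $u^\circ\in\K$ such that $\|\nabla u^\circ\|_*<1$ $\mu$-a.e.\ on $F$ and every compact subset of $X\setminus A$ lies in some $G_s(u^\circ)$. In particular, $\mu(R\setminus A)=0$.
\item[(c)] Let $u,v\in\K$ and $w=v-u$. Then $w(A)\subset w(D)$ and $X\cap A\setminus D\subset T(\frac{u+v}2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An optimal coupling for $I_0$ is concentrated on $\{\gamma_v=0\}\cap X^2$. On this set, $x=y$ as soon as one of the two points is outside $T(v)$. This proves the first claim.

Next, suppose that $|v(x)-v(y)|\le(1-\delta)\|x-y\|$ for $x\in B_r(y)$, where $y\in X$ and $r\le\diam X$. Splitting longer segments at distance $r$ from $y$ shows that
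\begin{equation}\label{eq:localGlobal}
 y\in G_s(v)\quad\text{for }s=\delta r/\diam X.
\end{equation}
This applies at any point of differentiability with $\|\nabla v\|_*<1$. The converse inclusion is clear.

(b) Choose a sequence $(u_j)_{j\geq 1}$ in $\K$ with $u_j(0)=0$ such that the sets $\{\|\nabla u_j\|_*<1\}$ cover $F$ a.e.\ and every point outside $A$ has a neighborhood on which some $u_j$ is constant. Then $u^\circ=\sum_j2^{-j}u_j$ has the stated properties, by \eqref{eq:localGlobal} and a finite covering.

(c) If $D=\emptyset$, then $\K$ contains the constants and $A=\emptyset$. Otherwise let $m=(u+v)/2$ and
\[
 m^+(x):=\min_{a\in D}\,[m(a)+\|x-a\|],\qquad m^-(x):=\max_{a\in D}\,[m(a)-\|x-a\|].
\]
We have $m^-\le m\le m^+$ with equality on $D$, so that $m^-\vee(t\wedge m^+)\in\K$ for every $t\in\R$. This function is constant near $y$ if $m^-(y)<t<m^+(y)$. Hence $y\in A$ implies $m(y)=m^+(y)$; that is, $m(y)-m(a)=\|y-a\|$ for some $a\in D$. The same identity must hold for $u$ and for $v$, and both claims follow.
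\end{proof}

\begin{lemma}\label{le:covering}
For any probability measure $\lambda$ on $X$, any $r>0$ and $L\ge1$,
\[
 \int\frac{\lambda(B_{Lr}(y))}{\lambda(B_r(y))}\,\lambda(dy)\le CL^d.
\]
Consequently, $\int Z_v^{-1}d\mu+\int Z_f^{-1}d\nu\le C\eps^{-d}$ for all $1$-Lipschitz $v$ and $\eps\le\diam X$.
\end{lemma}

\begin{proof}
Partition $\R^d$ into cubes $Q$ of diameter $r$. The integral over $Q$ is at most $\lambda(Q+B_{Lr})$, and each point lies in at most $CL^d$ of the sets $Q+B_{Lr}$. For the second claim, take $r=\eps$ and $Lr=\diam X$ and use \eqref{eq:Zlower}.
\end{proof}

The next lemma is the main tool. It compares $f_\eps$ with a Kantorovich potential on an arbitrary range of levels of their difference.

\begin{lemma}\label{le:level}
Let $v\in\K$, $G=G_s(v)$ and $h=v-f$, and let $\theta:\R\to[0,1]$ be Lipschitz. As $\eps\to0$,
\[
 \int_G\theta(h)\log\frac{Z_v}{Z_f}\,d\mu+\int_{\{y\notin G\}}\theta(h(y))\frac{\gamma_f(x,y)}{\eps}\,\pi_\eps(dx,dy)\ge-o(1).
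\]
\end{lemma}

\begin{proof}
Let $\psi$ be a primitive of $\theta$. Every increment of $v-\psi(h)$ is a convex combination of the corresponding increments of $v$ and $f$. Thus $v-\psi(h)$ is $1$-Lipschitz, and the optimality of $v$ yields
\begin{equation}\label{eq:test}
 \int[\psi(h(x))-\psi(h(y))]\,d\pi_\eps=\int\psi(h)\,d(\mu-\nu)\ge0.
\end{equation}
Put $\Delta:=h(x)-h(y)=\gamma_f-\gamma_v\le\gamma_f$. Let $r=\eps^{2/3}$ and let $\bar\Delta$ be the truncation of $\Delta$ to $[-r,r]$. As $\psi$ is nondecreasing and $1$-Lipschitz, we have on $X^2$ that
\begin{align*}
 \psi(h(x))-\psi(h(y))&\le\psi(h(y)+\bar\Delta)-\psi(h(y))+(\Delta-r)^+\\
 &\le\theta(h(y))\bar\Delta+Cr^2+C\1_{\{\gamma_f>r\}}.
\end{align*}
By \eqref{eq:disint} and Lemma~\ref{le:covering}, $\pi_\eps\{\gamma_f>r\}\le C\eps^{-d}e^{-r/\eps}=o(\eps)$. Since also $r^2=o(\eps)$, we deduce from \eqref{eq:test} that
\[
 \int\theta(h(y))\,\frac{\bar\Delta}{\eps}\,d\pi_\eps\ge-o(1).
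\]
For $y\notin G$ we use $\bar\Delta\le\gamma_f$. For $y\in G$ we apply Jensen's inequality to the conditional law in \eqref{eq:disint}:
\[
 \int\frac{\bar\Delta}\eps\,\pi_\eps(dx|y)\le\log\Big(\frac{Z_v(y)}{Z_f(y)}+e^{-r/\eps}\Big)\le\log\frac{Z_v(y)}{Z_f(y)}+\frac{e^{-r/\eps}}{Z_v(y)}.
\]
We have $\nu=\mu$ on $G$, and the $\mu$-integral of the last term tends to zero by Lemma~\ref{le:covering}.
\end{proof}

The barrier $\Phi$ appears in the limit of the first integral.

\begin{lemma}\label{le:local}
Let $\eps=\eps_n\to0$ and suppose that $f=f_{\eps_n}\to u$ locally uniformly. In the setting of Lemma~\ref{le:level}, with the convention $0\cdot\infty=0$,
\[
 \limsup_{n\to\infty}\int_G\theta(h)\log\frac{Z_v}{Z_f}\,d\mu\le\int_G\theta(v-u)\big[\Phi(\nabla v)-\Phi(\nabla u)\big]\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\mu$ and $N(y):=\mu(B_\eps(y))/\Leb^d(B_1)$. By \eqref{eq:Zlower}, both $Z_v/N$ and $Z_f/N$ are bounded below by a positive constant. For $\mu$-a.e.\ $y$, the function $v$ is differentiable at $y$, and $y$ is a Lebesgue point of $\rho$ with $\rho(y)>0$. At such a point, $\eps^{-d}N(y)\to\rho(y)$ and
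\begin{equation}\label{eq:Lebesgue}
 \int e^{-s\|z\|}\,|\rho(y+\eps z)-\rho(y)|\,dz\to0.
\end{equation}

For $y\in G$ and $x\in X$ we have $\gamma_v(x,y)\ge s\|x-y\|$. The substitution $x=y+\eps z$, dominated convergence and \eqref{eq:Lebesgue} show that $\log(Z_v/N)\to\Phi(\nabla v)$ $\mu$-a.e.\ on $G$. Moreover,
\[
 Z_v(y)\le\sum_{j\ge1}e^{-s(j-1)}\mu(B_{j\eps}(y)),\qquad y\in G,
\]
so that $Z_v/N$ is bounded in $L^1(\mu|_G)$ by Lemma~\ref{le:covering}. Its logarithm is therefore uniformly integrable, and the convergence holds in $L^1(\mu|_G)$. As $\theta(h)\to\theta(v-u)$ uniformly on $X$, it remains to show
\begin{equation}\label{eq:lsc}
 \liminf_{n\to\infty}\int_G\theta(h)\log\frac{Z_f}{N}\,d\mu\ge\int_G\theta(v-u)\Phi(\nabla u)\,d\mu.
\end{equation}

Fix $L\ge1$ and set
\[
 q_n(y,z):=\frac{f(y+\eps z)-f(y)}\eps,\qquad\Psi_n(y):=\log\int_{B_L}e^{q_n(y,z)-\|z\|}\,dz.
\]
Since $|q_n|\le\|z\|$, the functions $\Psi_n$ are uniformly bounded. By \eqref{eq:Lebesgue}, we have $\eps^{-d}Z_f\ge\rho\, e^{\Psi_n}-o(1)$ pointwise $\mu$-a.e. Thus $(\Psi_n-\log(Z_f/N))^+$ tends to zero boundedly and $\mu$-a.e.

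Testing against smooth functions shows that $q_n\to\nabla u(y)\cdot z$ weakly$^*$ in $L^\infty(X\times B_L)$, hence weakly in $L^2(\mu\otimes\Leb^d|_{B_L})$. The functional
\[
 q\mapsto\int_G\theta(v-u)\log\Big(\int_{B_L}e^{q(y,z)-\|z\|}\,dz\Big)\,\mu(dy)
\]
is convex and strongly continuous on $\{|q|\le L\}$, so it is weakly lower semicontinuous there. This proves \eqref{eq:lsc} with the integral defining $\Phi$ restricted to $B_L$. We conclude by monotone convergence as $L\to\infty$.
\end{proof}

The last lemma controls the second integral of Lemma~\ref{le:level} under (W).

\begin{lemma}\label{le:tails}
Let the marginals be as in the first sentence of \textup{(W)}. Then
\[
 \pi_\eps\{\gamma_f>t\eps\}\le Ce^{-t/(d+1)}\quad\text{for all }t,\eps>0.
\]
\end{lemma}

\begin{proof}
Let $P(x,y)=e^{(f(x)+g(y)-\|x-y\|)/\eps}$. Given $\delta\in(0,1/2]$, put $x_\delta=y+\delta(x-y)$. Then $P(x,y)e^{\gamma_f(x,x_\delta)/\eps}=P(x_\delta,y)$. The map $x\mapsto x_\delta$ sends $\Omega$ into itself with Jacobian $\delta^d$, so the bounds on the densities give
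\[
 \int e^{\gamma_f(x,x_\delta)/\eps}\,d\pi_\eps\le C\delta^{-d}\quad\text{and hence}\quad\pi_\eps\{\gamma_f(x,x_\delta)>t\eps\}\le C\delta^{-d}e^{-t}.
\]

Next, consider $E=\{\gamma_f(x,x_\delta)\le t\eps<\gamma_f(x,y)\}$. Fix $x\in\Omega$ and a ray $y=x+rz$ with $\|z\|=1$, so that $x_\delta=x+(1-\delta)rz$. As $f$ and $g$ are $1$-Lipschitz, $r\mapsto\gamma_f(x,x+rz)$ is nondecreasing and $r\mapsto P(x,x+rz)$ is nonincreasing. If the ray meets $E$ within $\Omega$, let $r_0$ be the largest $r$ with $\gamma_f(x,x+rz)\le t\eps$. Then $x+r_0z\in\Omega$, and $E$ is confined to $r_0<r\le r_0/(1-\delta)$. By monotonicity,
\[
 \int_{r_0}^{r_0/(1-\delta)}P(x,x+rz)\,r^{d-1}dr\le\big((1-\delta)^{-d}-1\big)\int_0^{r_0}P(x,x+rz)\,r^{d-1}dr.
\]
Integrating over $z$ and $x$ and using the density bounds again, we obtain $\pi_\eps(E)\le C\delta$. The claim follows with $\delta=\frac12e^{-t/(d+1)}$.
\end{proof}

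\section{Proof of the Selection Principle}\label{se:proof}

We shall use the following consequence of the coarea formula: if $w$ is Lipschitz and $N\subset\R$ is a Lebesgue nullset, then
\begin{equation}\label{eq:coarea}
 \nabla w=0\quad\text{a.e.\ on }w^{-1}(N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $u\in\K$ be the locally uniform limit of a sequence $f_{\eps_n}$ with $\eps_n\to0$. Steps~1--3 show that $u$ is an analytic center and Step~4 shows uniqueness. By Lemma~\ref{le:compact}, this proves the theorem.

\smallskip
\textit{Step 1.} Fix $\bar v\in\K$ and $t\in(0,1)$. With $u^\circ$ from Lemma~\ref{le:structure}, set
\[
 v:=\tfrac12u+\tfrac12\big[(1-t)\bar v+tu^\circ\big]\in\K,\qquad w:=v-u,\qquad\Xi_t:=\Phi(\nabla v)-\Phi(\nabla u).
\]
Note that $G_s(u^\circ)\subset G_{st/2}(v)$. In particular $\Phi(\nabla v)<\infty$ $\mu$-a.e.\ on $F$, so $\Xi_t$ is well defined there with values in $[-\infty,\infty)$. Since $\|z\|-\nabla v\cdot z\ge\frac12(\|z\|-\nabla u\cdot z)$, rescaling $z$ gives
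\begin{equation}\label{eq:oneSided}
 \Xi_t\le d\log2.
\end{equation}

Choose compact Lebesgue nullsets $N_j\subset\R$ with $\mu(R\setminus w^{-1}(N_j))\le1/j$. Under (W) this is possible by inner regularity. Under (S) we take $N_j=w(D)$, using Lemma~\ref{le:structure}(b),(c). Then choose Lipschitz functions $\theta_j:\R\to[0,1]$ that vanish in a neighborhood of $N_j$ and satisfy $\Leb^1\{\theta_j\ne1\}\le2^{-j}$.

\smallskip
\textit{Step 2.} We claim that for a suitable sequence $s_j\downarrow0$ and $G_j:=G_{s_j}(v)$,
\begin{equation}\label{eq:step2}
 \liminf_{j\to\infty}\int_{G_j}\theta_j(w)\,\Xi_t\,d\mu\ge0.
\end{equation}
Write $h_n=v-f_{\eps_n}$, so that $h_n\to w$ uniformly on $X$. Let $r_{j,n}$ be the second integral in Lemma~\ref{le:level} for $\theta_j$, $G_j$ and $\eps_n$. By Lemmas~\ref{le:level} and~\ref{le:local}, it suffices to show $\lim_j\limsup_nr_{j,n}=0$.

Suppose (S) holds. For small $\delta_j>0$, the compact set $\{y\in X:\dist(w(y),\spt\theta_j)\le\delta_j\}$ is disjoint from $A$ by Lemma~\ref{le:structure}(c). By Lemma~\ref{le:structure}(b), it is contained in $G_j$ if $s_j$ is small enough. Then $\theta_j(h_n)=0$ on $X\setminus G_j$ for large $n$, and $r_{j,n}=0$.

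Suppose (W) holds and take any $s_j\downarrow0$. Lemma~\ref{le:tails} and the Cauchy--Schwarz inequality yield
\[
 \limsup_{n\to\infty}r_{j,n}^2\le C\int_{X\setminus G_j}\theta_j(w)\,d\nu\le C\big(\mu(F\setminus G_j)+1/j\big).
\]
The right-hand side tends to zero by Lemma~\ref{le:structure}(a).

\smallskip
\textit{Step 3.} By the Borel--Cantelli lemma and \eqref{eq:coarea}, at a.e.\ point with $\nabla w\ne0$ we have $\theta_j(w)=1$ for all large $j$. At a.e.\ point of $F$ with $\nabla w=0$ we have $\Xi_t=0$. Hence $\1_{G_j}\theta_j(w)\Xi_t\to\1_F\Xi_t$ $\mu$-a.e. In view of \eqref{eq:oneSided} and \eqref{eq:step2}, Fatou's lemma gives $\int_F\Xi_t\,d\mu\ge0$. In particular, $\Phi(\nabla u)<\infty$ $\mu$-a.e.\ on $F$.

As $t\to0$, it follows that $\Xi_t\to\Xi_0:=\Phi(\frac12\nabla u+\frac12\nabla\bar v)-\Phi(\nabla u)$ $\mu$-a.e.\ on $F$. Another application of Fatou's lemma shows that $\Xi_0$ is integrable on $F$ with nonnegative integral. Convexity gives $\Phi(\nabla\bar v)-\Phi(\nabla u)\ge2\Xi_0$. As $\bar v\in\K$ was arbitrary, $u$ is an analytic center.

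\smallskip
\textit{Step 4.} Let $u,v$ be analytic centers. Then $\Phi(\nabla v)-\Phi(\nabla u)$ is integrable on $F$ with integral zero. Applying \eqref{eq:center} to $(u+v)/2$ and using strict convexity, we see that $w=v-u$ satisfies $\nabla w=0$ $\mu$-a.e.\ on $F$. As in Step~1, $w$ maps $\mu$-almost all of $R$ into a nullset, so $\nabla w=0$ $\mu$-a.e.\ on $R$ by \eqref{eq:coarea}. Thus $w$ is constant on $\overline\Omega=\spt\mu$. Finally, for each $y\in\spt\nu$ there is $x\in\spt\mu$ such that $(x,y)$ is in the support of an optimal coupling. Then $\gamma_u(x,y)=\gamma_v(x,y)=0$ and hence $w(y)=w(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:explicit}]
Let $u,v\in\K$, $w=v-u$ and $T=T(\frac{u+v}2)$. Every point of $T$ lies on a nondegenerate segment along which both $u$ and $v$ increase at unit rate. In particular, $w$ is constant on that segment.

(a) Let $O$ be the open set in question. By Lemma~\ref{le:structure}(a), almost every point of $O$ is in $T$. If $u$ and $v$ are differentiable at such a point and $z$ is the direction of its segment, then both gradients are subgradients of the norm at $z$, so they coincide. Hence $w$ is constant on each component of $O$, and takes finitely many values on $\overline O=\spt(\mu-\nu)^+$. Using an optimal coupling of $(\mu-\nu)^+$ and $(\mu-\nu)^-$ as in Step~4, we see that $w$ takes no other values on $\spt(\mu-\nu)^-$. Thus (S) holds.

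(b) Let $U\subset\Omega$ be an open set equal to the coincidence set up to a nullset; then $U\cap D=\emptyset$. Lemma~\ref{le:structure}(b),(c) shows that almost all of $R\cap U$ is in $T$, and Lemma~\ref{le:structure}(a) shows that almost all of $\Omega\setminus U$ is in $T$. To obtain (W), it therefore suffices to prove $\Leb^1(w(T))=0$. This is a Sard argument of the type in \cite{Bates,FFR}.

Given $\ell>0$ and a hyperplane $\{x_i=c\}$, let $E$ be the compact set of its points $x\in X$ for which there is a unit vector $e$ with $u(x\pm\ell e)=u(x)\pm\ell$ and $v(x\pm\ell e)=v(x)\pm\ell$. The set $w(T)$ is covered by the countably many sets $w(E)$ with $\ell,c$ rational. For $x\in E$, comparison with the points $x\pm\ell e$ gives $|u(x+z)-u(x)-e\cdot z|\le|z|^2/(2\ell)$, and likewise for $v$. Hence
\[
 |w(x')-w(x)|\le|x'-x|^2/\ell,\qquad x,x'\in E.
\]
As $d\le3$, we may regard $E$ as a subset of $\R^2$. The inequality shows that planar nullsets in $E$ have null image.

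Let $x\in E$ be a point of planar density one and let $n\ge1$. For small $r$, any $x'\in E\cap B_r(x)$ can be joined to $x$ by a chain in $E$ with $n$ steps of length at most $3r/n$. Thus $w(E\cap B_r(x))$ lies in an interval of length $18r^2/(n\ell)$. By Vitali's theorem, disjoint discs of this kind with $r\le1$ cover almost all of $E$. Therefore $\Leb^1(w(E))\le C/n$ for every $n$.
\end{proof}

\section{Failure of Convergence}\label{se:divergence}

In this section $d\ge2$, the norm is Euclidean, $\Omega=(0,1)^d$ and $\mu=\Leb^d|_\Omega$. We first note that an analytic center satisfies
\begin{equation}\label{eq:ratio}
 \int_F\frac{1-|\nabla v|^2}{1-|\nabla u_*|^2}\,d\mu\le1\quad\text{for all }v\in\K.
\end{equation}
Indeed, call the integrand $Y$ and apply \eqref{eq:center} to $(1-t)u_*+tv$. By \eqref{eq:PhiEuclid} and the concavity of $1-|p|^2$, we obtain $\int_Ft^{-1}\log(1+t(Y-1))\,d\mu\le0$. Monotone convergence as $t\downarrow0$ yields $\int_F(Y-1)\,d\mu\le0$.

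The idea of the construction is as follows. We keep track of two potentials $u,v$ and a set $V$ filling most of the cube. By \eqref{eq:ratio}, the center is drawn towards whichever of $u,v$ has much more slack on $V$, even if both slacks are tiny. A lamination changes which one that is. We then add small transports along many level sets of $v-u$, which transmit the preference on $V$ to the corners of the cube. These transports can have arbitrarily small mass, so they are only felt at much smaller values of $\eps$. Iterating makes $f_\eps$ oscillate.

Let $p\ne q$ be points of the open unit ball. The line through them meets the unit sphere in two points $e,\bar e$, and we can write
\[
 p=(1-a)e+a\bar e,\qquad q=(1-b)e+b\bar e.
\]
We only consider pairs with $a,b<1/2$. This determines $e$, and the \emph{coordinates} $(a,b)$ depend continuously on $(p,q)$. With $\omega:=1-e\cdot\bar e>0$,
\begin{equation}\label{eq:chord}
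 1-e\cdot p=a\omega,\qquad1-e\cdot q=b\omega,\qquad1-|q|^2=2b(1-b)\omega.
\end{equation}
Let $\kappa:=1/50$ and let $I$ be the edge of the cube from $0$ to $e_1$.

\begin{definition}
A \emph{configuration} consists of $1$-Lipschitz functions $u,v$ on $\overline\Omega$ with difference $w=v-u$, a finite set $\Lambda\subset(0,w(e_1))$, connected open sets $O_\lambda\subset\Omega\cap\{w=\lambda\}$ and fields $m_\lambda\in C^\infty(\R^d;\R^d)$ for $\lambda\in\Lambda$, and an open set $V\subset\Omega\setminus w^{-1}(\Lambda)$, with the following properties.
\begin{itemize}
\item[(C1)] Each point of $\Omega\setminus w^{-1}(\Lambda)$ has a neighborhood on which $u$ and $v$ have Lipschitz constants less than $1$.
\item[(C2)] The set $\Omega\cap w^{-1}(J)$ is connected for every open interval $J$, and $w(\overline\Omega)=w(I)$.
\item[(C3)] We have $u=0.96\,x_1$ on $I$ and $w(0)=0$. For $\lambda\in\Lambda$, the set $I\cap\{w=\lambda\}$ is an interval contained in $\overline O_\lambda$. On the rest of $I$, the function $w$ has slope $\kappa$.
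\item[(C4)] The field $m_\lambda$ vanishes outside $O_\lambda$. Almost everywhere on $O_\lambda$, we have $m_\lambda\ne0$ and $\nabla u=m_\lambda/|m_\lambda|$.
\item[(C5)] On $V$, the pair $(\nabla u,\nabla v)$ equals a constant pair $(p,q)$ as above.
\end{itemize}
\end{definition}

Our first operation changes the coordinates while keeping the values of $w$ on $V$ spread out. This is where $d\ge2$ is used.

\begin{lemma}\label{le:laminate}
Consider a configuration with coordinates $a,b<\eta<1/2$. Let $a'\in(0,a)$ and $b'\in(0,b)$ be distinct, and let $\delta>0$. There is a configuration with the same $\Lambda,O_\lambda,m_\lambda$ whose coordinates are within $\delta$ of $(a',b')$ and whose difference $\tilde w$ and set $\tilde V$ satisfy
\[
 \mu(\tilde V)\ge(1-\eta)\mu(V)-\delta,\qquad\tilde w_\#(\mu|_{\tilde V})\le(1-\eta)\,w_\#(\mu|_V).
\]
\end{lemma}

\begin{proof}
Put $\alpha=a'-a$ and $\beta=b'-b$. For $\xi=\bar e-e$, the points
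\begin{equation}\label{eq:segments}
 p+t\alpha\xi,\quad q+t\beta\xi,\qquad t\in[-(1-\eta)/\eta,\,1],
\end{equation}
lie in the open unit ball, because $a+t\alpha\in[a',a/\eta)$ and $b+t\beta\in[b',b/\eta)$. For $t=1$ they have coordinates $(a',b')$. Perturb $\xi$ so that it is not parallel to $q-p$, while the points \eqref{eq:segments} stay in the open ball and the coordinates for $t=1$ stay within $\delta$ of $(a',b')$.

Use linear coordinates $y$ on $\R^d$ with $y_1=\xi\cdot x$ and $y_2=(q-p)\cdot x$. Choose finitely many disjoint closed $y$-boxes $Q\subset V$ and open boxes $Q'\Subset\operatorname{int}Q$ such that the $Q'$ cover $V$ up to measure $\delta/2$. Let $\zeta$ be a smooth function with values in $[0,1]$, supported in the interiors of the boxes $Q$ and equal to $1$ on each $Q'$. Let $\chi$ be a $1$-periodic Lipschitz function with slope $1$ on $(0,1-\eta)$ and slope $-(1-\eta)/\eta$ on $(1-\eta,1)$. For small $\ell>0$, set
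\[
 \phi:=\ell\chi(y_1/\ell)\,\zeta,\qquad\tilde u:=u+\alpha\phi,\qquad\tilde v:=v+\beta\phi,
\]
and let $\tilde V$ be the set of points in the boxes $Q'$ with $y_1/\ell\in(0,1-\eta)+\mathbb Z$.

On each $Q$, the gradients of $\tilde u,\tilde v$ are within $O(\ell)$ of the segments \eqref{eq:segments}, hence in a compact subset of the open ball. On $\tilde V$ they equal $(p+\alpha\xi,q+\beta\xi)$. The bound on $\mu(\tilde V)$ holds for small $\ell$.

On each $Q$ we have $w=y_2+\mathrm{const}$. Thus $\tilde w=w\circ S$, where $S$ replaces $y_2$ by $y_2+(\beta-\alpha)\phi$ and fixes the other coordinates. For small $\ell$, this expression is strictly increasing in $y_2$. Hence $S$ is a homeomorphism that maps each $Q$ onto itself and is the identity elsewhere. Properties (C1)--(C5) follow.

Finally, on $\tilde V\cap Q$ the map $S$ is a measure-preserving shear. Its image lies in $Q\cap\{y_1\in\Sigma\}$, where $\Sigma$ is the set of values of $y_1$ on $\tilde V\cap Q$. For small $\ell$, the measure of $\Sigma$ is at most $1-\eta$ times the corresponding side length of $Q$. As $w$ depends only on $y_2$ in $Q$, we obtain $\tilde w_\#(\mu|_{\tilde V\cap Q})\le(1-\eta)w_\#(\mu|_Q)$. It remains to sum over $Q$.
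\end{proof}

The second operation adds new sets $O_\lambda$. We call a configuration \emph{linked} if $V$ is a disjoint union of open segments parallel to $e$, each of which has its endpoints in $\overline O_\lambda$ and $\overline O_{\lambda'}$ for two consecutive elements $\lambda,\lambda'$ of $\Lambda$.

\begin{lemma}\label{le:link}
Consider a configuration with $w_\#(\mu|_V)\le C_0\Leb^1$ and let $\delta>0$. There is a linked configuration with the same pair $(p,q)$, whose sets and fields include the given $O_\lambda,m_\lambda$, and whose difference $\hat w$ and set $\hat V$ satisfy
\[
 \mu(\hat V)\ge\mu(V)-\delta,\qquad\hat w_\#(\mu|_{\hat V})\le C_0\Leb^1.
\]
\end{lemma}

\begin{proof}
Let $r>0$ be small. Choose finitely many open intervals $J$, with disjoint closures contained in $(0,w(e_1))\setminus\Lambda$, such that their total length is at most $r$ and each component of their complement in $[0,w(e_1)]$ has length at most $r$. The new sets are $O=\Omega\cap w^{-1}(J)$, which are connected by (C2).

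We fill each $O$ with cones. By (C1), $u$ has a Lipschitz constant $L<1$ near any given $x_0\in O$. The function $u(x)-u(x_0)+|x-x_0|$ is nondecreasing along rays from $x_0$, and it increases at a rate between $1-L$ and $2$ near $x_0$. For small $t>0$, the open set
\[
 E=\{x\in\overline\Omega:\ u(x)<u(x_0)+t-|x-x_0|\}
\]
therefore has null boundary and satisfies $B_{t/2}(x_0)\subset\overline E\subset B_{t/(1-L)}(x_0)\subset O$. By Vitali's covering theorem, countably many disjoint sets $E_i$ of this form, with parameters $x_i,t_i$, cover almost all of $O$. The field attached to $O$ is
\[
 m(x)=\sum_i\sigma_i(x)(x_i-x),
\]
where $\sigma_i\ge0$ is smooth, positive exactly on $E_i$, and so small that the series converges in every $C^k$.

Let $\hat u$ be the supremum of $u$ and all the cones $u(x_i)+t_i-|\cdot-x_i|$ in all the new sets. It is $1$-Lipschitz, equals the $i$-th cone on $E_i$, and equals $u$ outside the sets $E_i$. Define
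\[
 \psi(t):=\Leb^1\Big([0,t]\setminus\bigcup J\Big),\qquad\hat w:=\psi(w),\qquad\hat v:=\hat u+\hat w,
\]
and let $\hat\Lambda$ consist of $\psi(\Lambda)$ and the values of $\psi$ on the intervals $J$. Almost everywhere, $\nabla\hat v$ equals $\nabla\hat u$ on the sets $w^{-1}(\overline J)$ and $\nabla v$ elsewhere, so $\hat v$ is $1$-Lipschitz. Outside the sets $w^{-1}(\overline J)$, we have $\hat u=u$ and $\hat v-v$ is locally constant. As $\psi$ is continuous and nondecreasing, (C1)--(C4) hold.

By \eqref{eq:chord}, $e\cdot\nabla w=(a-b)\omega\ne0$ on $V$. Let $\hat V$ be the union of all open segments parallel to $e$, with closure in $V$, on which $w$ traverses exactly the gap between two neighboring intervals $J$. This set is open. Such a gap contains no element of $\Lambda$ because $V\cap w^{-1}(\Lambda)=\emptyset$. Hence the new configuration is linked.

The set $\hat V$ contains every $x\in V$ with $\dist(x,\partial V)>r/|(a-b)\omega|$ for which $w(x)$ lies in the open gap between two neighboring intervals. The remaining values of $w$ have measure at most $3r$, so $\mu(\hat V)\to\mu(V)$ as $r\to0$. Finally, $\psi$ translates the gaps onto disjoint intervals, which preserves the bound $C_0$.
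\end{proof}

Given a configuration and small numbers $\beta_\lambda>0$, define a probability measure by
\begin{equation}\label{eq:nu}
 \nu:=(1+\dive m)\,\mu,\qquad m:=\sum_{\lambda\in\Lambda}\beta_\lambda m_\lambda.
\end{equation}
For any $1$-Lipschitz $\phi$ we have $\int\phi\,d(\mu-\nu)=\int\nabla\phi\cdot m\,dx\le\int|m|\,dx$. By (C4), equality holds if and only if $\phi-u$ is constant on each $\overline O_\lambda$. This describes $\K$, and shows that $u,v\in\K$ after extension to $\R^d$. It also shows that (S) holds, since $\spt(\mu-\nu)$ is contained in the finite union of the sets $\overline O_\lambda$. Theorem~\ref{thm:selection} thus applies to $(\mu,\nu)$. The next lemma locates the limit.

\begin{lemma}\label{le:locate}
Let $\sigma:=10^{-4}$ and $\Theta\in[0.9,1]$. Consider a linked configuration with coordinates $a,b\le\sigma$ such that
\begin{equation}\label{eq:spread}
 \mu(V)>(1-\sigma)\Theta,\qquad w_\#(\mu|_V)\le(\Theta/\kappa)\Leb^1.
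\end{equation}
Let $u_*$ be the analytic center for \eqref{eq:nu} and $t_*:=u_*(e_1)-u_*(0)-0.96$. If $a\le\sigma b$, then $t_*\ge3\kappa/4$. If $b\le\sigma a$, then $t_*\le\kappa/4$.
\end{lemma}

\begin{proof}
Let $L=w(e_1)\le\kappa$. Define a function on $\Lambda\cup\{0,L\}$ by assigning to $\lambda\in\Lambda$ the value of $u_*-u$ on $\overline O_\lambda$, and to $0$ and $L$ its values at the corners $0$ and $e_1$. Interpolate linearly and let $\tau:[0,L]\to\R$ be the derivative. As $u_*-u$ is $2$-Lipschitz on $I$, (C3) gives
\[
 |\tau|\le2/\kappa=100,\qquad t_*=\int_0^L\tau(\lambda)\,d\lambda.
\]

Suppose that $a\le\sigma b$ and put $\tilde\tau:=\tau+(1-\tau)a/b$. On each of the segments forming $V$, the function $\tau(w)$ is constant, and the increment of $u_*-u$ is $\tau(w)$ times the increment of $w$. By \eqref{eq:chord}, the mean of $1-e\cdot\nabla u_*$ over almost every such segment is therefore $b\omega\tilde\tau(w)$.

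We have $V\subset F$ up to a nullset, and $0<1-|\nabla u_*|^2\le2(1-e\cdot\nabla u_*)$ a.e.\ on $V$. In particular $\tilde\tau(w)>0$ a.e.\ on $V$. Using \eqref{eq:ratio}, \eqref{eq:chord} and Jensen's inequality on each segment,
\[
 1\ge\int_V\frac{2b(1-b)\omega}{2(1-e\cdot\nabla u_*)}\,d\mu\ge(1-b)\int_V\frac{d\mu}{\tilde\tau(w)}.
\]
The Cauchy--Schwarz inequality now yields $\int_V\tilde\tau(w)\,d\mu\ge(1-b)\mu(V)^2\ge(1-\sigma)^3\Theta^2$. As $|\tilde\tau-\tau|\le101\sigma$ and $\mu(V)\le\Theta$, it follows that
\[
 \int_V\tau(w)\,d\mu\ge(1-\sigma)^3\Theta^2-101\sigma\Theta.
\]
By \eqref{eq:spread}, $(\Theta/\kappa)\Leb^1|_{[0,L]}-w_\#(\mu|_V)$ is a nonnegative measure of mass at most $\sigma\Theta$. Hence $\Theta t_*/\kappa\ge\int_V\tau(w)\,d\mu-100\sigma\Theta$, and
\[
 t_*/\kappa\ge(1-\sigma)^3\Theta-201\sigma>3/4.
\]

If $b\le\sigma a$, we use $u$ instead of $v$ in \eqref{eq:ratio}. This exchanges $a$ with $b$ and $\tau$ with $1-\tau$, and gives $L-t_*\ge3\kappa/4$.
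\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
\textit{Step 1.} Let $\eta_n=2^{-n}/10$ and $\Theta_n=\prod_{j=1}^n(1-\eta_j)\ge0.9$. We start from the configuration
\[
 u=0.96\,x_1,\qquad v=0.98\,x_1,\qquad\Lambda=\emptyset,\qquad V=\Omega.
\]
Its coordinates $(1/50,1/100)$ are below $\eta_1$, and it satisfies \eqref{eq:spread} with $\Theta_0=1$.

At stage $n\ge1$, apply Lemma~\ref{le:laminate} with $\eta=\eta_n$ and then Lemma~\ref{le:link}. With suitable $a',b'$ and small $\delta$, we obtain a linked configuration that satisfies \eqref{eq:spread} with $\Theta_n$ and has coordinates $a,b<\sigma\wedge\eta_{n+1}$, where $a<\sigma b$ for odd $n$ and $b<\sigma a$ for even $n$. Let $m^n$ be the sum of the fields added at this stage.

For a probability measure $\nu$ on the cube, let $t_\eps(\nu):=f_\eps(e_1)-f_\eps(0)-0.96$. If $\beta_1,\dots,\beta_n>0$ are such that
\[
 \nu_n:=\Big(1+\sum_{j=1}^n\beta_j\dive m^j\Big)\mu
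\]
has a positive density, then Theorem~\ref{thm:selection} and Lemma~\ref{le:locate} show that $\lim_{\eps\to0}t_\eps(\nu_n)$ is at least $3\kappa/4$ for odd $n$ and at most $\kappa/4$ for even $n$.

\smallskip
\textit{Step 2.} For fixed $\eps$, the number $t_\eps(\nu)$ is continuous under uniform convergence of the density of $\nu$. Indeed, the potentials are relatively compact and every cluster point solves \eqref{eq:SE} for the limiting measure.

Fix $k\ge0$ and $r_0\in(0,1/2)$. We choose $\beta_n,\eps_n,r_n>0$ recursively. First take $\beta_n$ such that
\[
 \|\beta_n\dive m^n\|_{C^{k+n}}\le2^{-n}\min\{r_0,\dots,r_{n-1}\}.
\]
By Step~1, there is $\eps_n<1/n$ such that $t_{\eps_n}(\nu_n)>2\kappa/3$ if $n$ is odd and $t_{\eps_n}(\nu_n)<\kappa/3$ if $n$ is even. Then choose $r_n$ such that this inequality persists for all probability densities within uniform distance $r_n$ of the density of $\nu_n$.

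The densities of $\nu_n$ converge in $C^\infty$ to a probability density within distance $r_0$ of $1$ in $C^k$. Let $\nu$ be the corresponding measure. For every $n$, its density is within $r_n$ of the density of $\nu_n$. Thus $t_{\eps_n}(\nu)>2\kappa/3$ for all odd $n$ and $t_{\eps_n}(\nu)<\kappa/3$ for all even $n$.
\end{proof}

\section{Consequences for Large Deviations}\label{se:LDP}

The large deviations principle for $(\pi_\eps)$ in \cite{BGN} assumes uniqueness of the potentials. On compact spaces, \cite[Section~4]{NW} shows that such a principle is equivalent to convergence of the Schr\"odinger potentials. Our results therefore identify the rate function without uniqueness, and show that a rate function need not exist.

\begin{corollary}
\textup{(a)} In the setting of Theorem~\ref{thm:selection}, $(\pi_\eps)$ satisfies the large deviations principle on $\spt\mu\times\spt\nu$ with speed $1/\eps$ and rate function $\|x-y\|-u_*(x)+u_*(y)$.

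\textup{(b)} For the marginals of Theorem~\ref{thm:divergence}, $(\pi_\eps)$ satisfies no large deviations principle with speed $1/\eps$.
\end{corollary}

\begin{proof}
Suppose that $(f_{\eps_n},g_{\eps_n})\to(u,-u)$ uniformly on the supports. Then $\eps_n\log\frac{d\pi_{\eps_n}}{d(\mu\otimes\nu)}\to-\gamma_u$ uniformly on $\spt\mu\times\spt\nu$. As nonempty open subsets have positive product measure, the principle holds along $(\eps_n)$ with the continuous rate function $\gamma_u$. This proves (a). In (b), two cluster points have different values of $\gamma_u(e_1,0)$. Since rate functions are unique, no principle can hold for the whole family.
\end{proof}

\section{The Real Line}\label{se:line}

For $d=1$, the kernel $e^{-|x-y|/\eps}$ factorizes at any point between $x$ and $y$. This gives an exact identity that replaces the estimates of Section~\ref{se:aux}.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
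If $t$ is not an atom of $\mu+\nu$, set
\begin{align*}
 a_\pm(t)&:=\int_{\{\pm(x-t)>0\}}e^{(f_\eps(x)-|x-t|)/\eps}\,\mu(dx),\\
 b_\pm(t)&:=\int_{\{\pm(y-t)>0\}}e^{(g_\eps(y)-|y-t|)/\eps}\,\nu(dy).
\end{align*}
By \eqref{eq:SE}, we have $e^{-g_\eps/\eps}=a_-+a_+$ and $e^{-f_\eps/\eps}=b_-+b_+$. Differentiating \eqref{eq:SE} at $t$ gives
\[
 g_\eps'=\frac{a_--a_+}{a_-+a_+},\qquad f_\eps'=\frac{b_--b_+}{b_-+b_+}.
\]
On the other hand,
\[
 M(t)=\pi_\eps\{x<t<y\}-\pi_\eps\{y<t<x\}=a_-b_+-a_+b_-.
\]
Combining these formulas,
\[
 (f_\eps-g_\eps)'=-2M\,e^{(f_\eps+g_\eps)/\eps}\quad\text{a.e.}
\]
In particular, $(f_\eps-g_\eps)'=0$ a.e.\ on $\{M=0\}$.

Let $(f_0,g_0)$ be a cluster point as in Lemma~\ref{le:compact} and put $u=(f_0-g_0)/2$. The derivatives converge weakly$^*$ along the subsequence, so $u'=0$ a.e.\ on $\{M=0\}$. Moreover, $u$ is $1$-Lipschitz and equals $f_0=-g_0$ on both supports. Hence $u\in\K$ and $\int u\,d(\mu+\nu)=0$. Since $\int u\,d(\mu-\nu)=-\int u'M\,dt$, optimality forces $u'=-\operatorname{sign}M$ a.e.\ on $\{M\ne0\}$. Thus $u=u_*$ for every cluster point.
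\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
B.~Acciaio and B.~A. Neumann.
\newblock Characterization of transport optimizers via graphs and applications to Stackelberg--Cournot--Nash equilibria.
\newblock {\em arXiv:2306.03843}, 2023.

\bibitem{ABC}
G.~Alberti, S.~Bianchini, and G.~Crippa.
\newblock Structure of level sets and Sard-type properties of Lipschitz maps.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 12:863--902, 2013.

\bibitem{AG}
S.~Aryan and P.~Ghosal.
\newblock Entropic selection principle for Monge's optimal transport.
\newblock {\em arXiv:2502.16370}, 2025.

\bibitem{Bates}
S.~M. Bates.
\newblock Toward a precise smoothness hypothesis in Sard's theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 117:279--283, 1993.

\bibitem{BGN}
E.~Bernton, P.~Ghosal, and M.~Nutz.
\newblock Entropic optimal transport: geometry and large deviations.
\newblock {\em Duke Math. J.}, 171:3363--3400, 2022.

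\bibitem{BBM}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
\newblock Another look at Sobolev spaces.
\newblock In {\em Optimal Control and Partial Differential Equations}, pages 439--455. IOS Press, 2001.

\bibitem{CH}
J.-R. Chazottes and M.~Hochman.
\newblock On the zero-temperature limit of Gibbs states.
\newblock {\em Comm. Math. Phys.}, 297:265--281, 2010.

\bibitem{CCGT}
A.~Chiarini, G.~Conforti, G.~Greco, and L.~Tamanini.
\newblock Gradient estimates for the Schr\"odinger potentials: convergence to the Brenier map and quantitative stability.
\newblock {\em arXiv:2207.14262}, 2022.

\bibitem{CSM}
R.~Cominetti and J.~San~Mart\'{\i}n.
\newblock Asymptotic analysis of the exponential penalty trajectory in linear programming.
\newblock {\em Math. Programming}, 67:169--187, 1994.

\bibitem{DML}
S.~Di~Marino and J.~Louet.
\newblock The entropic regularization of the Monge problem on the real line.
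\newblock {\em SIAM J. Math. Anal.}, 50:3451--3477, 2018.

\bibitem{FFR}
A.~Fathi, A.~Figalli, and L.~Rifford.
\newblock On the Hausdorff dimension of the Mather quotient.
\newblock {\em Comm. Pure Appl. Math.}, 62:445--500, 2009.

\bibitem{FS}
A.~Fathi and A.~Siconolfi.
\newblock Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation.
\newblock {\em Invent. Math.}, 155:363--388, 2004.

\bibitem{Ford}
W.~Ford.
\newblock Quantitative uniqueness of Kantorovich potentials.
\newblock {\em arXiv:2603.29595}, 2026.

\bibitem{Guler}
O.~G\"uler.
\newblock Barrier functions in interior point methods.
\newblock {\em Math. Oper. Res.}, 21:860--885, 1996.

\bibitem{Gwozdz}
M.~Gw\'o\'zd\'z.
\newblock Entropic optimal transport need not select a zero-temperature limit.
\newblock {\em arXiv:2607.16881}, 2026.

\bibitem{Ley}
A.~Ley.
\newblock Entropic selection for optimal transport on the line with distance cost.
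\newblock {\em arXiv:2512.05282}, 2025.

\bibitem{LR}
P.~L\'opez-Rivera.
\newblock A uniform rate of convergence for the entropic potentials in the quadratic Euclidean setting.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 32, 2026.

\bibitem{MP}
G.~Mulcahy and S.~Pal.
\newblock Diffusion approximations to Schr\"odinger bridges and the convergence of entropic potentials.
\newblock {\em arXiv:2609.22595}, 2026.

\bibitem{MS}
S.~M\"uller and V.~\v{S}ver\'ak.
\newblock Convex integration for Lipschitz mappings and counterexamples to regularity.
\newblock {\em Ann. of Math. (2)}, 157:715--742, 2003.

\bibitem{NN}
Y.~Nesterov and A.~Nemirovskii.
\newblock {\em Interior-Point Polynomial Algorithms in Convex Programming}.
\newblock SIAM, Philadelphia, 1994.

\bibitem{Nutz}
M.~Nutz.
\newblock {\em Introduction to Entropic Optimal Transport}.
\newblock Lecture notes, Columbia University, 2021.

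\bibitem{NW}
M.~Nutz and J.~Wiesel.
\newblock Entropic optimal transport: convergence of potentials.
\newblock {\em Probab. Theory Related Fields}, 184:401--424, 2022.

\bibitem{NZ}
M.~Nutz and C.~Zhong.
\newblock Entropic regularization of Monge's problem.
\newblock {\em arXiv:2604.21578}, 2026.

\bibitem{SHM}
T.~Staudt, S.~Hundrieser, and A.~Munk.
\newblock On the uniqueness of Kantorovich potentials.
\newblock {\em arXiv:2201.08316}, 2022.

\bibitem{Whitney}
H.~Whitney.
\newblock A function not constant on a connected set of critical points.
\newblock {\em Duke Math. J.}, 1:514--517, 1935.

\end{thebibliography}
\end{document}
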